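# Dendrites with prescribed endpoints: arbitrary metric spaces and mixing extensions of optimal entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roth proved that every compact totally disconnected metric space is isometric to the endpoint set of a dendrite. We remove compactness and characterize all metric spaces with this property. We then show that every continuous surjection of a Cantor endpoint set extends to a mixing map of the dendrite with any entropy not excluded by the known obstructions. This answers a question of Oprocha and Tomaszewski. Finally, we construct dendrite maps that have no Li–Yorke pair and are DC3 chaotic in every compatible metric.

## 1. Known results and new results

A *dendrite* is a locally connected metric continuum, possibly a point, containing no simple closed curve. Its endpoint set $E(Y)$ consists of its non-cut points. Roth [R] proved the following.

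* **(A)** Every compact totally disconnected metric space is isometric to the endpoint set of a dendrite.
* **(B)** If $E(Y)$ is closed, every continuous self-map of $E(Y)$ extends to $Y$ so that all other points are eventually fixed.
* **(C)** Some dendrite map is DC3 chaotic but not Li–Yorke chaotic.

### 1.1. All endpoint sets

Result (A) settles the compact case. To my knowledge no characterization was known without compactness.

Let $K$ be a compact metric space and $X\subset K$. A *realization* of $(K,X)$ is a dendrite $Y\supset K$ with $E(Y)=X$. By Hausdorff's theorem [H], a compatible metric on a closed subset of a metrizable space extends to a compatible metric on the whole space. Hence **a metric space $X$ is isometric to an endpoint set if and only if its completion $K$ is compact and $(K,X)$ has a realization.** If $K$ is connected, a realization must equal $K$, so the condition is that $K$ is a dendrite and $X=E(K)$. The substantial case is that of disconnected $K$.

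We use the following terms.

* A family of sets is *null* if, for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$. It *accumulates at* $z$ if every neighbourhood of $z$ meets infinitely many members.
* A *thread* is a compact subset of $K\setminus X$ that embeds in $\mathbb R$ and meets each component of $K$ in a connected or empty set.
* Let $C$ be a component of $K$ that is a nondegenerate dendrite. Its *tips* are the points of $E(C)\setminus X$. Its set of *ports* $P(C)$ consists of its tips and its boundary points in $K$. It is *branching* if $|P(C)|\ge3$.
* A component is *terminal* if it is a single point of $X$, or if it is nondegenerate, has at most one port, and has no port in $X$.

**Theorem 1.** *Let $K$ be a disconnected compact metric space and $X\subset K$. Then $(K,X)$ has a realization if and only if the following hold.*

**(i)** *The components of $K$ are dendrites and form a null family. No point of $X$ is a cut point of its component.*

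**(ii)** *$K\setminus X$ is a countable union of threads.*

**(iii)** *There is a family $\mathcal T$ of terminal components, including all the one-point ones, whose union is a $G_\delta$ set, such that:*

* **(a)** *$\mathcal T$ accumulates at every port lying in $X$, and at every accumulation point of the set of ports of branching components;*
* **(b)** *if $\mathcal T$ is finite, then $|\mathcal T|\ge 2+\sum_{C\text{ branching}}(|P(C)|-2)$.*

**Corollary.** *Let $X$ be a metric space with at least two points, and let $K$ be its completion.*

1. *If the nondegenerate components of $K$ are nowhere dense, then $X$ is isometric to an endpoint set if and only if $K$ is compact and (i), (ii) hold.*
2. *If $K$ is totally disconnected (for example, if $X$ is ultrametric), then $X$ is isometric to an endpoint set if and only if it is totally bounded and completely metrizable.*

Result (A) is the case $X=K$ of part 2.

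Without compactness the answer depends on the metric. A Cantor set minus a countable dense subset is an endpoint set, while the homeomorphic space $[0,1]\setminus\mathbb Q$ is not.

Condition (iii) cannot be omitted. Take the endpoints of two disjoint nondegenerate dendrites with dense endpoint sets. Deleting one point from each gives an endpoint set. Deleting two points from the same one does not, although (i) and (ii) hold.

### 1.2. Mixing extensions

The extensions in (B) preserve entropy but are not transitive. The best transitive results are the following.

* Špitalský [S] constructed exact maps of arbitrarily small entropy on a class of dendrites that includes the Gehman dendrite $\mathcal G$.
* Kwietniak, Oprocha and Tomaszewski [KOT] constructed *pure mixing* (mixing but not exact) maps of $\mathcal G$ with any entropy in $(0,\infty]$. Neither this result nor the previous one prescribes the endpoint dynamics.
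* Oprocha and Tomaszewski [OT] realized every surjective Cantor system, up to conjugacy, on the endpoints of a pure mixing map of $\mathcal G$, and also of an exact map. They have no entropy bound. They ask [OT, Question 2] whether a transitive extension can increase the entropy by less than any given $\varepsilon>0$.

**Theorem 2.** *Let $Y$ be any dendrite whose endpoint set $E$ is a Cantor set. Let $f:E\to E$ be a continuous surjection and let $h\in(0,\infty]$. Then $f$ extends to a pure mixing map $F:Y\to Y$ with*
$$h_{\rm top}(F)=\max\{h,\,h_{\rm top}(f)\}.$$

So the answer to their question is yes. No conjugacy is needed, and no increase at all is needed when $h_{\rm top}(f)>0$.

The theorem is optimal. Every extension has entropy at least $h_{\rm top}(f)$, and transitive maps of dendrites with a free arc have positive entropy [DSS, Theorem C]. Thus the entropies of the transitive extensions of $f$ form exactly the set $[h_{\rm top}(f),\infty]\setminus\{0\}$.

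### 1.3. Distributional chaos

For a map $F$, let $\Phi_{xy}(t)$ and $\Phi^*_{xy}(t)$ be the lower and upper densities of $\{n:d(F^nx,F^ny)<t\}$. The map is *DC3 chaotic* if, for all distinct $x,y$ in some uncountable set, $\Phi_{xy}<\Phi_{xy}^*$ on an interval. A *Li–Yorke pair* is a proximal pair that is not asymptotic.

The example in (C) has Li–Yorke pairs and uses a specially chosen metric. A DC3 system without Li–Yorke pairs appears in [HRR], but not on a dendrite.

**Theorem 3.** *Every dendrite with uncountably many endpoints has a continuous self-map with no Li–Yorke pair and with the following property. For every compatible metric there is $\delta>0$ such that, for every $\varepsilon>0$, all distinct points $x,y$ of some Cantor set satisfy*
$$\Phi_{xy}(\delta)\le\varepsilon,\qquad \Phi^*_{xy}(\varepsilon)\ge1-\varepsilon .$$
*In particular, the map is DC3 chaotic in every compatible metric.*

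## 2. Tools

We use standard facts about dendrites [N, Chapter X].

* Subcontinua, monotone images, and inverse limits of dendrites with monotone bonding maps are dendrites.
* Subcontinua are retracts, and two of them have connected intersection.
* Pairwise disjoint connected subsets form a null family.
* Sets of small diameter lie in subcontinua of uniformly small diameter.
* The cut points form a countable union of arcs, so the endpoints form a $G_\delta$ set.
* There are finite subtrees whose complementary components are all arbitrarily small.

A subset of a compact metric space is *saturated* if it is a union of components. The saturation of a compact set is compact.

**Gluing.** Let $(Z_j)$ be a countable null family of nonempty closed subsets of a compact metric space $M$, with each $Z_j$ embedded in a compact metrizable space $M_j$. Extend the metric of $Z_j$ to $M_j$ and truncate it at $\operatorname{diam}Z_j+2^{-j}$. Glue each $M_j$ to $M$ along $Z_j$, using the shortest-path metric. The result is compact, contains $M$, and contains the $M_j$ as a null family.

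All gluings below are of this kind. Gluing dendrites to a dendrite at single points, or along pairwise disjoint subcontinua, gives a dendrite.

**Lemma 4.** *Let $M$ be a compact metric space whose components form a null family. Let $L\subset M$ be closed and saturated, and let $\varepsilon>0$. Then $M\setminus L$ has a countable null partition into clopen subsets of $M$, accumulating only in $L$. The members can be taken of diameter less than $\delta+\varepsilon$, where $\delta$ is the largest diameter of a component outside $L$.*

*Proof.* Each component has a neighbourhood base of clopen sets. So $M\setminus L$ is a disjoint union of clopen sets $U_1,U_2,\dots$. The largest diameter $\delta_k$ of a component in $U_k$ tends to $0$. By compactness, $U_k$ splits into finitely many clopen sets of diameter less than $\delta_k+\varepsilon/k$. ∎

**Lemma 5.** *Let $H$ be a compact metric space. Suppose each component is a point, or an arc whose boundary in $H$ is contained in its two ends. Then $H$ embeds in $\mathbb R$. A given one-point component $p$ can be made the least point.*

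*Proof.* The first assertion is the classical Moore–Kline theorem; see [Ru]. For the second, attach an auxiliary arc at $p$, embed, and delete this arc except for $p$. After a reflection there is a gap immediately to the left of $p$. Translate everything on the left of this gap far to the right. ∎

**Lemma 6.** *Let the components of a compact metric space $M$ be dendrites forming a null family. Let $H\subset M$ be compact, embedded in $\mathbb R$, and meet every component in a nonempty connected set. Glue to $M$ the smallest interval $I\supset H$. The result $D(M,H)$ is a dendrite. Its endpoints are the endpoints of components of $M$ that lie outside $H$, and possibly ends of $I$. An end of $I$ that is a one-point component of $M$ is an endpoint.*

*Proof.* The components accumulate only in $H$. So the space is $I$ with a null family of dendrites attached along disjoint points or subarcs, and all the assertions follow. ∎

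## 3. Proof of Theorem 1

### 3.1. Necessity

Let $Y$ be a realization. Condition (i) follows from the standard facts. The set $Y\setminus X$ is a countable union of arcs, and their intersections with $K$ are threads. This gives (ii).

Collapse each component of $K$ to a point. The components form a null family, so this decomposition is upper semicontinuous, and the quotient is a nondegenerate dendrite $Y^*$.

Call the components of $Y\setminus C$ the *branches* at a component $C$ of $K$. Their number is the order of the corresponding point of $Y^*$. Let $\mathcal T$ consist of the components with exactly one branch, and let $S$ be the closed set where $\mathcal T$ accumulates.

Points outside $K$ cut $Y$, so $\bigcup\mathcal T$ is the preimage of $E(Y^*)$. It is therefore a $G_\delta$ set, and every branch contains a member of $\mathcal T$. A one-point component belongs to $\mathcal T$ exactly when it lies in $X$.

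Let $C$ be nondegenerate. Each branch at $C$ has one boundary point, its *gate*, which cuts $Y$ and so is not in $X$. Every tip is a gate, because it cuts $Y$ but not $C$. Since the branches form a null family, every port is a gate or a limit of distinct branches. In the latter case it lies in $S$. Consequently:

* ports in $X$, and accumulation points of $P(C)$, lie in $S$;
* if $C$ has finitely many branches, all its ports are gates.

Hence members of $\mathcal T$ are terminal, and branching components have at least three branches. If $\mathcal T$ is finite, then $Y^*$ is a finite tree. Its number of endpoints is $2+\sum(\operatorname{ord}v-2)$, summed over its branch points. This gives (b).

To finish (a), let distinct branching components $C_i$ converge to $z$. Given $\varepsilon>0$, choose a finite tree $R\ni z$ whose complementary components have diameter less than $\varepsilon$. If three branches at $C_i$ meet $R$, then $C_i$ contains a branch point of $R$. So for large $i$ some branch at $C_i$ misses $R$. That branch has diameter less than $\varepsilon$, misses $z$, and contains a member of $\mathcal T$. Thus $z\in S$.

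### 3.2. Sufficiency: a reduction

Assume (i)–(iii), and let $S$ be the closed set where $\mathcal T$ accumulates. Let $N$ be the union of the members of $\mathcal T$, the branching components, and the components meeting $S$. By (a) and nullness, the components in $N$ accumulate only in $S$, and so do their ports. In particular $N$ is closed.

**Stringing together the other components.** Put $O=K\setminus N$ and $\Delta=(\overline O\cap N)\setminus S$. Each point of $\Delta$ is a port of a component in $N$ or a one-point member of $\mathcal T$. So $\Delta$ accumulates only in $S$. Each of its points is thus isolated in $\overline O\cap N$, and hence is a component of $\overline O$. It follows that $S\cap\overline O$ is saturated in $\overline O$.

By (i), the components of $\overline O$ form a null family. Apply Lemma 4 and refine each member finitely. This partitions $\overline O\setminus S$ into a null family of clopen subsets $M_j$ of $\overline O$, accumulating only in $S$, each containing at most one point $p_j$ of $\Delta$.

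A nondegenerate component of $M_j$ has at most two ports, none in $X$. Select in it the arc between its two ports, or its only port, or, if it has no port, one cut point. Let $H_j$ be the union of these sets and the one-point components of $M_j$. It contains all boundary points of components, so it is closed. Also $H_j\cap X\subset\{p_j\}$.

By Lemma 5, $H_j$ embeds in $\mathbb R$, with $p_j$ least if it is present. Glue in the corresponding intervals $I_j$ to get a compact space $K^+\supset K$. Call the dendrites $D(M_j,H_j)$ *chains*. By Lemma 6, the points of $X$ in a chain are endpoints of it, and its other endpoints are ends of $I_j$.

The components of $K^+$ are of two kinds:

* the *free* chains, which have no $p_j$;
* for each component $C\subset N$, the dendrite $C^+$ formed by $C$ and the chains attached to it.

These components form a null family. They and their tips accumulate only in $S$. A free chain has at most two tips. For nondegenerate $C$, the component $C^+$ has at most $|P(C)|$ tips.

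**Shrinking the terminal components.** For $C\in\mathcal T$, the component $C^+$ is terminal in $K^+$. This is clear if no chain is attached. Otherwise a single chain is attached, at the only boundary point of $C$, and that point is not in $S$. Then $C^+$ misses $S$, so it is clopen. Its only possible tip is the far end of the interval.

For each such nondegenerate $C^+$, let $c_C$ be its port, or a cut point if it has no port. Delete the open set $C^+\setminus\{c_C\}$ and add $c_C$ to $X$. Call the resulting pair $(K^\circ,X^\circ)$.

It suffices to realize this pair. Indeed, gluing each $C^+$ back at $c_C$ turns $c_C$ into a cut point and adds exactly the endpoints $X\cap C^+$.

The new pair satisfies (i). It also satisfies (ii). The saturated $F_\sigma$ set $N\setminus\bigcup\mathcal T$ is a countable union of compact saturated sets, and these intersect the old threads in threads of $K^\circ$. Each surviving chain, minus $X$, is a countable union of arcs and points.

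Let $T$ be the set of points of $X^\circ$ that are components of $K^\circ$. It has one point for each member of $\mathcal T$, and

> $(*)$ the set of accumulation points of $T$ is $S$, and the components and tips of $K^\circ$ accumulate only in $S$.

### 3.3. The case of finite $\mathcal T$

Here $S=\emptyset$, so $K^\circ$ has finitely many components. Assign degree $1$ to each point of $T$, degree $2$ to each free chain, and degree $|P(C)|$ to $C^+$ for each branching $C$. Add one new point of degree $|\mathcal T|-\sum(|P(C)|-2)$, which is at least $2$ by (b).

If there are $n$ objects, these positive degrees sum to $2n-2$. So they are the degrees of a combinatorial tree. Join the objects by new arcs according to this tree. In a nondegenerate component, attach one arc at each tip and any remaining arcs at cut points. The result is a realization.

### 3.4. The case of infinite $\mathcal T$

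Write $(K,X)$ for $(K^\circ,X^\circ)$. Now $S\neq\emptyset$. Cover $K\setminus X$ by threads $H_1,H_2,\dots$, possibly empty. A thread contains at most two tips of each component, so there are only countably many tips.

Call a clopen set *good* if it meets $S$ or is a single point of $T$. By $(*)$, a clopen set missing $S$ consists of finitely many clopen components. Call a clopen component *idle* if it is not good.

A good set meeting $S$ can be split into arbitrarily many good sets. To see this, choose in it $z\in S$ and $x\in T\setminus\{z\}$. If $x$ is isolated, split off $\{x\}$. Otherwise $x\in S$, and we split off a clopen neighbourhood of $x$ missing $z$. Then repeat.

**Pieces.** We define good sets called *pieces*, starting with $K$ in generation 1. For a piece $U$ of generation $n$, let $L_U$ be the saturation of $H_n\cap U$. It misses $T$, and $L_U\setminus X$ is dense in it.

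Apply Lemma 4 to $U\setminus L_U$ with $\varepsilon=1/n$, and break each member missing $S$ into its components. This gives a null partition into idle components and good sets. The good sets are the *children* of $U$, and they belong to generation $n+1$. Let $K_U$ be the compact set formed by $L_U$ and these idle components.

**The dendrite of a piece.** Start with $D(L_U,H_n\cap U)$, or with one new point if $L_U=\emptyset$. In the latter case the partition is finite. Join each idle component $C$ of the partition by a new arc, running from a point of $C\setminus X$ to a point of $L_U\setminus X$ or to the new point. If there are infinitely many $C$, choose the points in $L_U$ so that their distances from $C$ tend to $0$.

We obtain a dendrite $D_U$ containing $K_U$ topologically, in which the points of $X\cap K_U$ are endpoints. Put $B_U=E(D_U)\setminus X$. Apart from at most two points, $B_U$ consists of tips and one-point idle components. So it is countable, and by $(*)$ it accumulates only in $S\cap L_U$.

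**Attaching points.** We assign a point $a_W\in D_U\setminus X$ to each child $W$ so that:

1. each point of $B_U$ is used at least twice, unless $U$ is a singleton;
2. the map $r_U:U\to D_U$ that is the identity on $K_U$ and equals $a_W$ on each child $W$ is continuous.

A singleton piece is its own only child, and we use the new point. Let $U$ be any other piece, so that $U$ meets $S$.

If $S\cap L_U=\emptyset$, then $B_U$ is finite and some child meets $S$. Split that child into enough children to achieve 1.

If $S\cap L_U\ne\emptyset$, list $B_U$ as $b_1,b_2,\dots$, with each point occurring twice. Every neighbourhood of a point of $S\cap L_U$ meets infinitely many children, because the children are closed, miss $L_U$, and cover $T\cap U$. So we can choose distinct children $W_i$ with
$$\operatorname{dist}(b_i,W_i)<\operatorname{dist}(b_i,S\cap L_U)+1/i .$$
Put $a_{W_i}=b_i$. If the list is infinite, the right side tends to $0$.

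For each remaining child choose $a_W\in L_U\setminus X$ within $2\operatorname{dist}(W,L_U)$ of $W$, or use the new point if $L_U=\emptyset$. If there are infinitely many children, then $\operatorname{diam}(W\cup\{a_W\})\to0$. This proves 2.

**Assembly.** Put $Y_1=D_K$. Obtain $Y_{n+1}$ from $Y_n$ by adding, for every piece $W$ of generation $n+1$, the dendrite $D_W$ and a new arc from $a_W$ to a point of $D_W\setminus X$. Let $Y$ be the inverse limit under the monotone retractions $Y_{n+1}\to Y_n$. It is a dendrite containing $\bigcup Y_n$ as a dense connected subset.

The points of $Y\setminus\bigcup Y_n$ are therefore endpoints. They correspond bijectively to the sequences $K=U_1\supset U_2\supset\cdots$ in which each piece is a child of the previous one.

Every nondegenerate component of $K$ meets some $H_n$, and so misses all pieces of later generations. By nullness and Lemma 4, $\operatorname{diam}U_n\to0$. Thus $\bigcap U_n$ is a single point. It lies in no $H_n$, so it belongs to $X$.

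Each point of $K$ either lies in exactly one $K_U$ or is determined by such a sequence. This defines an injection $\varphi:K\to Y$. Its projection $\varphi_1$ to $Y_1$ is $r_K$. The projection $\varphi_{n+1}$ differs from $\varphi_n$ only on the disjoint clopen pieces $W$ of generation $n+1$, where it equals $r_W$. The sizes of these changes tend to $0$, because the attached dendrites form a null family. By induction every $\varphi_n$ is continuous, so $\varphi$ is an embedding.

Nothing is ever attached at a point of $X\cap K_U$, so it remains an endpoint of $Y$. Every other point of $\bigcup Y_n$ is a cut point, by 1. For a singleton piece this holds because its new point lies between two new arcs. Hence $E(Y)=\varphi(X)$. ∎

### 3.5. Proof of the Corollary

In part 1, $K$ is disconnected. Suppose it is compact and (i), (ii) hold. Then $X$ is a dense $G_\delta$ set. By Baire's theorem, so is the set $T$ of points of $X$ that are components of $K$. It accumulates at every non-isolated point, which gives (a). If it is finite, it equals $K$, which gives (b).

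In part 2, (i) is automatic, and every compact subset of $K\setminus X$ is a thread. So (ii) says that $X$ is $G_\delta$ in $K$, that is, completely metrizable. ∎

## 4. Proof of Theorem 2

We build $F$ from exact maps of growing finite trees, all with slopes below $\lambda=e^h\in(1,\infty]$ in an auxiliary length metric. Slow rotation through many arms is familiar from the low-entropy tree maps of [AKLS] and [Ye]. Lipschitz control of entropy is also used in [S] and [KOT].

By [ACPS], the points of $Y$ have finite order and branch points accumulate only in $E$. So $\Gamma=Y\setminus E$ is a locally finite tree. Every ray to $E$ passes infinitely many branch points, since $E$ is perfect.

For a finite subtree $G\subset\Gamma$ and $p\in\partial G$, let $Y_p$ be the union of $\{p\}$ and the components of $Y\setminus G$ attached at $p$. The sets $E\cap Y_p$ form a finite clopen partition of $E$.

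### 4.1. Tiled maps

Let $G$ be a finite tree with a length metric $\ell$. Call a continuous map $g:G\to G$ *tiled* if $G$ is covered by finitely many arcs, called *tiles*, such that:

* no tile has a branch point of $G$ in its interior (tiles may overlap);
* each tile is a finite union of subarcs, each mapped affinely onto a tile with slope in $(1,\lambda)$.

By induction, each tile is a union of subarcs mapped affinely onto tiles by $g^n$, and their lengths tend to $0$. So **a tiled map is exact if every tile has an iterated image equal to $G$.**

The ends of the tiles form a finite forward invariant set. Let $V_0$ be any finite forward invariant set containing them. The sets $V_n=g^{-n}(V_0)$ increase and cut $G$ into *$V_n$-edges*. For $n\ge1$, $g$ maps each $V_n$-edge affinely onto a $V_{n-1}$-edge. Thus the lengths of the $V_n$-edges tend to $0$.

We define a map on an arc by naming a walk, which is traversed at constant speed.

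### 4.2. The inductive statement

We construct finite subtrees $G_1\subset G_2\subset\cdots$ of $\Gamma$, each in the interior of the next, with consistent lengths $\ell$, and exact tiled maps $g_k:G_k\to G_k$. Put $G_0=\emptyset$ and $P_k=\partial G_k$.

Write $y\to_j y'$ if $y\in Y_p$ and $y'\in Y_{p'}$ for some $p,p'\in P_j$ with $f(E\cap Y_p)\cap Y_{p'}\ne\emptyset$. For $j\le0$ the relation always holds. Note that $\to_{j+1}$ implies $\to_j$. We require the following.

**(I$_k$)** The forward orbit $Q_k$ of $P_k$ under $g_k$ is finite. If $k\ge2$, then $g_k(p)\in P_k$ and $p\to_{k-2}g_k(p)$ for all $p\in P_k$.

**(II$_k$)** Each point of $P_k$ ends a $\to_{k-1}$-path in $P_k$ that starts at a *source*. A source is a periodic point $q$ of $g_k$ whose orbit is a $\to_{k-1}$-path in $P_k$, and such that $q=g_k(u)$ for some $u\notin G_{k-1}\cup Q_k$.

### 4.3. The first tree

Choose $N=2^n$, $n\ge2$, with $\mu=3^{1/N}<\lambda$. Take the full binary tree of depth $n$, with root $o$ at the top. Let $\alpha$ be the odometer automorphism, which permutes the edges of each level cyclically. Give the bottom edges $A_i=\alpha^i(A_0)$, $0\le i<N$, lengths $L\mu^i$. Give all other edges length $1$, and call their union $B$.

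Let $g_1=\alpha$ on vertices. For $i<N-1$, the edge $A_i$ runs down $A_{i+1}$. The edge $A_{N-1}$ runs down $A_0$ and back, makes a closed tour of $B$, and runs down $A_0$ again. Its slope is $\mu+O(1/L)$, which lies in $(1,\lambda)$ for large $L$.

Now work upwards, one level at a time. On the level just completed, each edge $e'$ has an initial segment mapped affinely onto $\alpha(e')$ with slope greater than $1$. Repeated pulling back gives arbitrarily short initial segments that some iterate maps affinely onto a whole edge. An edge $e$ of the next level up runs down $\alpha(e)$, and then makes a round trip along such a segment in each of the two edges below $\alpha(e)$. If the segments are short, its slope lies in $(1,\lambda)$.

Take as tiles the edges, the chosen segments, and their successive images up to a whole edge. Every tile has an iterated image containing $A_{N-1}$, and hence one containing $B$. Since $g_1(B)\supset B$, the sets $g_1^i(B)$ increase, and they eventually contain every edge. So $g_1$ is exact.

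The tree $\Gamma$ contains a copy $G_1$ of this binary tree. By exactness, the iterated preimages of $o$ are dense. We can therefore choose the identification so that each point of $P_1$ is a vertex or such a preimage. Then $Q_1$ is finite.

The leaves form a periodic orbit in $P_1$. The leaf of $A_0$ has a preimage $u$ in the interior of $A_{N-1}$. This point is not a vertex and never reaches $o$, so $u\notin Q_1$. Thus (I$_1$) and (II$_1$) hold.

### 4.4. The inductive step

Fix numbers $0<h_k<h$ tending to $h$. Write $G,g,P$ for $G_k,g_k,P_k$.

**Old edges.** Take $V_0\supset Q_k$ and $V=V_n$ with $n\geq1$ large. Call the $V$-edges *$k$-edges*. We require that they be shorter than $1/k$. We also require that each source $q$ have a $k$-edge $e(q)$, disjoint from $G_{k-1}\cup Q_k$, with one end mapped to $q$.

**Constants.** Choose $\mu\in(e^{h_k},\lambda)$. Choose a common multiple $M\ge2$ of the periods of the sources, so large that $m=\lceil e^{h_kM}\rceil$ satisfies
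$$\mu+2m\mu^{1-M}<\lambda. \tag{1}$$

**Routes.** By (II$_k$), each $p\in P$ ends a $\to_{k-1}$-path $p_0,\dots,p_N=p$ in $P$, where $p_0$ is a source, $N>M$, and $p_i=g^i(p_0)$ for $i\le M$. In particular $p_M=p_0$. Fix one such *route* for each $p$.

Since $f$ is onto, there is $b:P\to P$ with $b(p)\to_k p$ for all $p$. Choose $s:P\to P$ with $p\to_k s(p)$ for all $p$, such that $s$ inverts $b$ on the periodic points of $b$.

**The new tree.** Choose $G_{k+1}$ containing $G$ in its interior, so that its boundary is exactly its set of leaves and $\operatorname{diam}Y_v<1/k$ for each leaf $v$. It can be chosen with arbitrarily many leaves in each $Y_p$.

At each leaf choose a terminal arc, called an *arm*, that misses $G$ and all branch points. Removing the arms from $G_{k+1}\cap Y_p$ and taking the closure leaves a nondegenerate tree $B_p\ni p$, the *hub*. Its edges are determined by its branch points, its leaves, and $p$.

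For each route reserve *long arms* $A_i\subset Y_{p_i}$, $0\le i<N$, using no arm twice. Call the unreserved arms *short*. We take enough leaves that every $Y_p$ contains a short arm, and we let $v(p)$ be the leaf of one of them.

The hubs will have total length $\beta\le1$. Give all short arms a length $\sigma$ with $\sigma+\ell(G)+1<\lambda\sigma$. Give $A_i$ length $L\mu^i$.

**The map on the arms.** Let $g_{k+1}$ send every vertex of $B_p$ to $g(p)$. Each arm, traversed from hub to leaf, follows one of these walks.

* A short arm in $Y_p$ follows the arc from $g(p)$ to $v(s(p))$.
* For $i<N-1$, the arm $A_i$ follows the arc from $g(p_i)$ to the leaf of $A_{i+1}$. If $i=M-1$, it first makes $m$ round trips from $g(p_{M-1})=p_0$ to the leaf of $A_0$.
* The last arm $A_{N-1}$ of the route to $p$ goes from $g(p_{N-1})$ to $p$. It then makes one or more closed tours of $B_p$ and all short arms in $Y_p$, and finally goes to $v(p)$.

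Short arms have slope in $(1,\lambda)$. By (1), arms of the second kind have slope in $[\mu,\lambda)$ when $L$ is large. The length of one tour is bounded independently of $L$, so for large $L$ a suitable number of tours gives each last arm a slope in $(1,\lambda)$. These estimates are uniform in $\beta\le1$. Fix such an $L$.

**The map on the hubs.** For a large integer $j$, let $\tau_p$ be a $g^{-j}(V)$-edge with an end at $g(p)$. Give each edge of $B_p$ length $2\ell(\tau_p)/\mu$, and let it make a round trip along $\tau_p$. Its slope is $\mu$. For large $j$, $\tau_p$ misses $G_{k-1}$. Moreover $\beta\to0$ as $j\to\infty$.

**The map on $G$.** Consider a route, and read indices modulo $M$. For $0\le i<M$, the walk of $A_i$ begins by crossing a hub and running along $A_{i+1}$. So an initial segment of $A_{i+1}$ of length $x$, together with the hub path leading to it, is the affine image of an initial segment of $A_i$ of length at most $(x+\beta)/\mu$.

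Pull $A_0$ back around this cycle many times. We obtain an initial segment $J\subset A_0$ such that
$$\ell(J)\le \frac{2\beta}{\mu-1}$$
and some iterated image of $J$ contains $A_0$.

Let $g_{k+1}=g$ on $G$, except for one change per route. To the walk of $e(p_0)$, at the end mapped to $p_0$, add a round trip from $p_0$ to the far end of $J$. The total added length is $O(\beta)$, and the $k$-edges were fixed beforehand. So all slopes stay in $(1,\lambda)$ when $j$ is large. By construction,
$$g_{k+1}=g_k\text{ on }G_{k-1},\qquad g_{k+1}(e)\supset g_k(e)\ \text{ for every $k$-edge }e. \tag{2}$$

**The new map is tiled and exact.** For $i\le j$, the arc $g^i(\tau_p)$ lies in a $k$-edge meeting $Q_k$. The map was not changed on such edges, and $g^j(\tau_p)$ is a $k$-edge. Hence $g_{k+1}$ is tiled by the $k$-edges, the hub edges, the arms, the arcs $g^i(\tau_p)$, and the pulled-back segments.

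The image of each arm or pulled-back segment contains a hub edge. So every tile has an iterated image containing a $k$-edge. By (2) and exactness of $g$, it then has one containing $G$. The sets $g_{k+1}^i(G)$ increase. They eventually contain each $J$, then all long arms, and then all hubs and short arms. So $g_{k+1}$ is exact.

**The inductive conditions.** Condition (I$_{k+1}$) is immediate from the walks.

If $p$ is $b$-periodic, then $v(p)$ is periodic and its orbit is a $\to_k$-path. The tour on the route to $p$ gives it a preimage interior to an arm. So $v(p)$ is a source. For any leaf $v\in Y_p$, choose $r\ge1$ with $b^r(p)$ periodic. The path $v(b^r(p)),\dots,v(b(p)),v$ proves (II$_{k+1}$).

### 4.5. The limit map

The trees $G_k$ exhaust $\Gamma$. By (2) we can define $F=g_{k+1}$ on $G_k$, and $F=f$ on $E$. The map $F$ is continuous on $\Gamma$.

**Continuity on $E$.** For $p\in P_j$, let $W_p$ be the smallest subcontinuum containing all $Y_{p'}$ with $p'\in P_j$ and $p\to_jp'$. It contains $f(E\cap Y_p)$. By uniform continuity of $f$, $\max_{p\in P_j}\operatorname{diam}W_p\to0$. Since $Y_p\setminus G_{j+2}$ is a neighbourhood of $E\cap Y_p$, it suffices to show
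$$F(Y_p\setminus G_{j+2})\subset W_p .$$

Let $k\ge j+2$ and $q\in P_k\cap Y_p$. The walks of the hub and arms in $Y_q$ stay in the smallest subcontinuum containing $\tau_q$ and the sets $Y_{q'}$ with $q'\in P_k$, $q\to_{k-1}q'$. These sets lie in $W_p$. So does $\tau_q$, because it contains $g_k(q)$, misses $G_j$, and $q\to_jg_k(q)$. Thus $g_{k+1}(Y_q\cap G_{k+1})\subset W_p$.

Only the next step changes the map there. It enlarges the images of certain edges $e\subset Y_q$ by parts of sets $Y_v$ with $v\in g_{k+1}(e)\cap P_{k+1}$. Such a $v$ lies in $W_p\setminus G_j$, so $Y_v\subset W_p$. This proves continuity.

**Pure mixing.** A nonempty open set contains a $k$-edge $e$ for every large $k$. By (2) and exactness of $g_k$, $F^i(e)\supset G_k$ for all large $i$. So $F$ is mixing. It is not exact, because the open set $\Gamma$ is forward invariant.

**Lower bound on entropy.** In step $k$, the arm $A_{M-1}$ contains $m$ disjoint arcs, each mapped onto $A_0$ by $g_{k+1}$. These arcs and all the arms are unions of $(k+1)$-edges, so by (2) their coverings persist for $F$. Hence $F^M$ maps each of the $m$ arcs over all of them. This horseshoe gives $h_{\rm top}(F)\ge(\log m)/M\ge h_k$. Therefore $h_{\rm top}(F)\ge\max\{h,h_{\rm top}(f)\}$.

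**Upper bound on entropy.** Assume $h<\infty$, and let $d$ be the metric of $Y$. The map $F$ is $\lambda$-Lipschitz on $(\Gamma,\ell)$.

The inclusion $(\Gamma,\ell)\to(Y,d)$ is uniformly continuous. Indeed, the natural retraction onto $G_k$ does not increase $\ell$-distances, it moves points uniformly little in $d$ when $k$ is large, and the two metrics are uniformly equivalent on $G_k$.

So for each $\varepsilon>0$ there is $\delta>0$ such that any subset of $G_k$ that is $\delta\lambda^{-n}$-dense for $\ell$ is $(n,\varepsilon)$-spanning for $G_k$. There are such subsets with $O(\lambda^n)$ points. Hence the Bowen entropy of each $G_k$ is at most $\log\lambda=h$.

Bowen entropy is countably stable, and the Bowen entropy of a set bounds the entropy of every invariant measure giving that set full mass [B]. So measures carried by $\Gamma$ have entropy at most $h$. Every ergodic measure is carried by $\Gamma$ or by $E$. The variational principle gives $h_{\rm top}(F)\le\max\{h,h_{\rm top}(f)\}$. ∎

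## 5. Proof of Theorem 3

We use a $\mathbb Z/2$ cocycle over an odometer, in the spirit of Keane's generalized Morse sequences [K].

**The system.** Let $m_j=2^{j+2}$ and $N_k=m_0\cdots m_{k-1}$. Let $\Omega=\prod_{j\ge0}\{0,\dots,m_j-1\}$, with addition with carry. For $\omega\ne-1$, adding $1$ changes finitely many digits. Let $c(\omega)\in\mathbb Z/2$ be the parity of the resulting change in the number of zero digits. This function is locally constant on $\Omega\setminus\{-1\}$. Hence
$$Z=\{(\omega,s)\in\Omega\times(\mathbb Z/2)^{\mathbb N_0}: s_{n+1}=s_n+c(\omega+n)\text{ whenever }\omega+n\ne-1\}$$
is compact and zero-dimensional. Define $f:Z\to Z$ by $f(\omega,s)=(\omega+1,(s_{n+1})_n)$. It has no fixed point.

Proximal points have the same first coordinate $\omega$. The equation $\omega+n=-1$ holds for at most one $n$, so the difference of their second coordinates is eventually constant. Proximality forces this constant to be $0$, and the points are then asymptotic. So $f$ has no Li–Yorke pair.

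**Passing to the dendrite.** The uncountable $G_\delta$ set $E(Y)$ contains a Cantor set, and hence a copy of $Z$. The smallest subcontinuum $Y_0$ containing this copy has $E(Y_0)=Z$. Extend $f$ to $Y_0$ by (B), and precompose with a retraction $Y\to Y_0$. Every orbit enters $Z$ or reaches a fixed point outside $Z$. So the resulting map has no Li–Yorke pair.

**A density estimate.** For $\omega$ with all digits in $\{0,1\}$, put $s^\omega_n=\sum_{i<n}c(\omega+i)$. This is the parity of the change in the number of zero digits from $\omega$ to $\omega+n$. The map $\omega\mapsto x_\omega=(\omega,s^\omega)\in Z$ is a continuous injection.

Let two such points $\omega,\omega'$ agree in their first $r$ digits, and let $k>r$. From the times $0\le n<N_k$, discard those with $n\ge N_k-2N_{k-1}$. Also discard those for which $\omega+n$ or $\omega'+n$ has a zero digit in a position $r\le j<k$. The discarded proportion is at most
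$$\frac2{m_{k-1}}+2\sum_{j\ge r}\frac1{m_j}=2^{-k}+2^{-r}\le2^{1-r}.$$

The first $k$ digits of $\omega$ and of $\omega'$ represent numbers below $2N_{k-1}$. So at the remaining times no carry reaches position $k$. The first $r$ digits contribute equally to $s_n^\omega$ and $s_n^{\omega'}$. Therefore, at those times,
$$s_n^\omega-s_n^{\omega'}\equiv\#\{j<k:\omega_j\ne\omega'_j\}\pmod 2. \tag{3}$$

**The scrambled set.** Fix a compatible metric. Let $\delta>0$ be the distance between the clopen subsets $\{s_0=0\}$ and $\{s_0=1\}$ of $Z$. Given $\varepsilon>0$, choose $l\ge1$ such that points of $Z$ agreeing in the first $l$ entries of both coordinates are less than $\varepsilon$ apart. Choose $r\ge l$ with $l\,2^{1-r}\le\varepsilon$.

Take a Cantor set of $0$–$1$ sequences that share their first $r$ digits and pairwise differ infinitely often. One is obtained by repeating each entry of an arbitrary binary sequence infinitely often after a fixed prefix.

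For distinct $\omega,\omega'$ in this set, the right side of (3) takes each parity for infinitely many $k$. Odd parity gives $\Phi_{x_\omega x_{\omega'}}(\delta)\le2^{1-r}\le\varepsilon$. Even parity gives $\Phi^*_{x_\omega x_{\omega'}}(\varepsilon)\ge1-l\,2^{1-r}\ge1-\varepsilon$.

For $\varepsilon<\min\{\delta,1/2\}$, monotonicity then gives $\Phi<\Phi^*$ on $[\varepsilon,\delta]$. ∎
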